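\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\diam}{diam}

\title{A short proof that persistent homology detects curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bubenik, Hull, Patel and Whittle showed that the curvature of a sphere, a
Euclidean plane or a hyperbolic plane is determined by the maximum \v Cech
persistence of three points at a given scale. We give a short proof that treats
the three geometries together. Its main step is that every triangle lies in the
circumscribed disk of an equilateral triangle built on its longest side. This
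takes one auxiliary point, one triangle inequality and two comparisons of
angles. A single integral then gives the dependence on the curvature, whether
persistence is measured as a difference or as a ratio.
\end{abstract}

\maketitle

\section{Introduction}

Persistent homology records the scales at which cycles appear and disappear as
balls grow around a finite set of points. The smallest set whose \v Cech complex
can carry a cycle in degree one is a set $T$ of three points. That cycle is born
at the radius $b(T)$ where the balls first meet in pairs, and dies at the radius
$d(T)$ where all three first meet. Its \emph{persistence} is measured either by
$d(T)-b(T)$ or by $d(T)/b(T)$.

Such short-lived cycles are commonly discarded as noise. Bubenik, Hull, Patel
and Whittle \cite[Theorem 1.1]{BHPW} showed that they suffice to recover the
curvature of a surface of constant curvature. Here we give a simpler proof of
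their theorem.

\subsection{Theoretical results: three points determine the curvature}

Let $M_K$ be the complete simply connected surface of constant curvature $K$.
By a \emph{triangle} we mean a set of three distinct points of $M_K$, possibly
collinear.

\begin{theorem}\label{thm:main}
Fix $a>0$ and let $K<(2\pi/3a)^2$. Each of the following maxima over triangles
$T\subset M_K$ is attained by the equilateral triangle of side $a$, and is a
continuous, strictly increasing, and therefore invertible function of $K$:
\begin{enumerate}
\item[(a)] the maximum of $d(T)-b(T)$ subject to $\diam T\le a$;
\item[(b)] the maximum of $d(T)/b(T)$ subject to $\diam T=a$;
\item[(c)] for $K\ge0$, the maximum of $d(T)/b(T)$ subject to $\diam T\le a$.
\end{enumerate}
For every $K<0$, the supremum of $d(T)/b(T)$ subject to $\diam T\le a$ equals
$2/\sqrt3$ and is not attained.
\end{theorem}

The statement has several parts because the one in \cite{BHPW} can be read in
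several ways. It is worded with $\diam T\le a$, while its proof uses the ratio
and holds the diameter fixed, which gives (b). Under the constraint
$\diam T\le a$, it holds for the difference by (a), and for the ratio when
$K\ge0$ by (c). The last sentence of Theorem~\ref{thm:main} shows that the
remaining case is false. The upper bound on $K$ is also assumed in
\cite[Section 3.2]{BHPW}, and it cannot be raised (Remark~\ref{rem:range}).

Along the way we recover the results from which the theorem is deduced in
\cite[Theorems 3.6 and 3.7, Corollary 3.8]{BHPW}, including the uniqueness of the
most persistent triangle. The only geometric inputs are the law of cosines and
the convexity of disks.

\subsection{Related work}

The proof in \cite{BHPW} first characterizes the triangles with $b(T)<d(T)$ by
the position of their circumcenters, using four lemmas. It then deforms such a
triangle to an isosceles and finally to an equilateral one, following the
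circumcenter at each stage.

Since $d(T)$ is the radius of the smallest disk containing $T$, the extremality
of the equilateral triangle is the three-point case of Jung's theorem
\cite{Jung}. For spherical and hyperbolic spaces see Dekster \cite{Dekster}, and
for spaces of curvature bounded above see Lang and Schroeder \cite{LS}. The
shortest proof we know that covers all three geometries is the one written out
by B\"or\"oczky and Sagmeister \cite[Lemma 3.1]{BS}, stated on the unit sphere
for diameter less than $\pi/2$. One takes a smallest enclosing disk, shows by
perturbation that its center lies in the convex hull of the contact points,
separates the cases of two and three contact points, and finds two of them that
subtend an angle of at least $2\pi/3$. The proofs of Lim and McCann \cite{LM} in
Euclidean space and of Pass \cite{Pass} in curved spaces start instead from a
measure of maximal variance.

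These arguments apply to far more general sets than ours does. Each of them,
however, passes through an optimization problem and the conditions satisfied by
its solution. For three points this step can be dropped. We name an enclosing
disk in advance and check that it contains the third vertex
(Lemma~\ref{lem:cover}). The check does not depend on the sign of $K$, on
whether $b(T)<d(T)$, or on whether $T$ has a circumcircle.

For $K=0$ this choice of disk is folklore: the angle opposite the longest side
is at least $\pi/3$, and the inscribed angle theorem applies. That theorem fails
for $K\ne0$, and our contribution is the argument that replaces it. The formula
\eqref{eq:rho} and the half-plane idea in Lemma~\ref{lem:equilateral} are
classical. Oudot and Waas \cite{OW} make the related observation that a ratio of
radius to diameter which admits arbitrarily small sets should not be expected to
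improve in negative curvature.

\section{Background}

In this section we fix notation and state the standard facts that we use.
General references are \cite{EH} for persistent homology and
\cite[Chapter I.2]{BH} for the surfaces $M_K$.

\subsection{Surfaces of constant curvature}

Write $|PQ|$ for the distance between $P,Q\in M_K$. Let $L$ be the diameter of
$M_K$, so that $L=\pi/\sqrt K$ if $K>0$ and $L=\infty$ otherwise. The hypothesis
of Theorem~\ref{thm:main} says that $a<2L/3$. Put
\[
s(t)=\frac{\sin(t\sqrt K)}{\sqrt K},\qquad c(t)=s'(t)=\cos(t\sqrt K).
\]
As usual, this means $s(t)=t$ if $K=0$ and
$s(t)=\sinh(t\sqrt{-K})/\sqrt{-K}$ if $K<0$. We have $c^2+Ks^2=1$. Moreover $s$
is positive on $(0,L)$ and $c$ is positive on $[0,L/2)$.

\subsection{Hinges}

Suppose that two segments of lengths $x$ and $y$ leave a common point at an
angle $\theta\in[0,\pi]$, and let $z$ be the distance between their other
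endpoints. The law of cosines, in its half-angle form, reads
\begin{equation}\label{eq:cos}
s\Big(\frac z2\Big)^2=s\Big(\frac{x-y}2\Big)^2+s(x)\,s(y)\sin^2\frac\theta2 .
\end{equation}
Hence for fixed $x$ and $y$ the distance $z$ is a nondecreasing function of
$\theta$, and it is strictly increasing if $0<x,y<L$. We call this the
\emph{hinge inequality}.

\subsection{Disks}

A closed disk of radius less than $L/2$ is \emph{strictly convex}: if it
contains two distinct points, then all interior points of the segment joining
them lie in the open disk. Indeed, in the gnomonic or Klein model based at its
center, the disk is a Euclidean disk and segments are straight.

\section{Persistence of three points}

In this section we prove Theorem~\ref{thm:main}. We compute the death of an
equilateral triangle, show that no triangle with the same birth dies later, and
then let the curvature vary. Until the final remark we assume that $0<a<2L/3$.

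\subsection{Birth and death of a triangle}

The \v Cech complex of a triangle $T$ at radius $r$ has a simplex for each
nonempty subset of $T$ whose closed balls of radius $r$ have a common point. Its
homology in degree one is nonzero exactly when it contains the three edges but
not the $2$-simplex. This happens for $b(T)\le r<d(T)$, where
\[
b(T)=\tfrac12\diam T,\qquad d(T)=\min_{X\in M_K}\,\max_{V\in T}|XV|.
\]

Since $a<2L/3$, there is a unique $\rho=\rho_K(a)$ in $(a/2,L/2)$ with
\begin{equation}\label{eq:rho}
s(\rho)=\frac{2}{\sqrt3}\,s\Big(\frac a2\Big).
\end{equation}
Take three points at distance $\rho$ from a point $O$, in directions $2\pi/3$
apart. By \eqref{eq:cos} they form an equilateral triangle $E$ of side $a$, and
every equilateral triangle of side $a$ is congruent to $E$. We call $O$ the
\emph{center} of $E$. By symmetry, the segment from a vertex to $O$ bisects the
angle at that vertex.

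\begin{lemma}\label{lem:equilateral}
We have $d(E)=\rho$.
\end{lemma}

\begin{proof}
All vertices are at distance $\rho$ from $O$. Given $X\ne O$, choose a shortest
segment from $O$ to $X$, and let $U,U'$ be the two points at distance $\rho$ from
$O$ in the directions perpendicular to it. Then $|XU|=|XU'|$ and $|UU'|=2\rho$,
so $|XU|\ge\rho$. Some vertex $V$ of $E$ has $\angle XOV\ge\pi/2$, and the hinge
inequality gives $|XV|\ge|XU|\ge\rho$.
\end{proof}

\subsection{The triangles that die last}

\begin{theorem}\label{thm:extremal}
If $\diam T=a$, then $d(T)\le\rho_K(a)$, with equality if and only if $T$ is
equilateral.
\end{theorem}

Label $T=\{A,B,C\}$ so that $|AB|\le|AC|\le|BC|=a$. Let $\{A',B,C\}$ be an
equilateral triangle such that $A$ and $A'$ lie in the same closed half-plane
bounded by the line $BC$, and let $O$ be its center. See
Figure~\ref{fig:cover}.

\begin{figure}[ht]
\centering
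\begin{tikzpicture}[scale=1.15]
\coordinate (B) at (0,0);
\coordinate (C) at (4,0);
\coordinate (E) at (2,3.464);
\coordinate (O) at (2,1.155);
\coordinate (A) at (1.548,2.208);
\coordinate (Y) at (2.35,2.858);
\draw[gray] (O) circle [radius=2.309];
\draw[blue] (B) -- (E) -- (C);
\draw[thick] (A) -- (B) -- (C) -- cycle;
\draw[dashed] (C) -- (O);
\draw[dotted,thick] (Y) arc [start angle=120,end angle=180,radius=3.3];
\foreach \P in {A,B,C,E,O,Y} \fill (\P) circle [radius=0.05];
\node[left] at (B) {$B$};
\node[right] at (C) {$C$};
\node[above] at (E) {$A'$};
\node[below] at (O) {$O$};
\node at (1.9,2.25) {$A$};
\node[right] at (Y) {$Y$};
\end{tikzpicture}
\caption{The points $A$ and $Y$ are equally far from $C$, and the angle $OCA$ is
at most the angle $OCY$.}
\label{fig:cover}
\end{figure}

\begin{lemma}\label{lem:cover}
We have $|OA|\le\rho$, with equality only if $A=A'$.
\end{lemma}

\begin{proof}
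Put $\gamma=\angle BCA$ and $\psi=\angle BCO=\angle OCA'$. Let $Y$ be the point
of the segment $CA'$ with $|CY|=|CA|$. By the triangle inequality,
\[
|BY|\ \ge\ |BA'|-|YA'|\ =\ |CY|\ =\ |CA|\ \ge\ |BA|.
\]
The hinge inequality at $C$ gives $\gamma\le\angle BCY=2\psi$. As $A$ and $O$
lie in the same closed half-plane bounded by $BC$, it follows that
$\angle OCA=|\gamma-\psi|\le\psi=\angle OCY$. A second use of the hinge
inequality at $C$, followed by the convexity of the disk of radius $\rho$ about
$O$, gives
\[
|OA|\le|OY|\le\rho .
\]
If both are equalities, then $Y=A'$ and $\gamma\in\{0,2\psi\}$, so $A$ is $B$ or
$A'$. But $A\ne B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
We have $|OB|=|OC|=\rho$, so $d(T)\le\rho$ by Lemma~\ref{lem:cover}. Equality
holds for equilateral $T$ by Lemma~\ref{lem:equilateral}. This is all that
Theorem~\ref{thm:main} requires.

If $T$ is not equilateral, then $|OA|<\rho$. Move $O$ slightly toward the
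midpoint of $BC$, whose distance from $B$ and $C$ is $a/2<\rho$. The distance to
$A$ stays below $\rho$. The distances to $B$ and $C$ fall below $\rho$, by
strict convexity of the disks of radius $\rho$ about these points. So
$d(T)<\rho$.
\end{proof}

\subsection{Persistence as a function of curvature}

For $x<\pi^2/9$ define
\[
F(x)=\Big(1-\frac1{4\cos^2\sqrt x}\Big)^{-1/2},
\]
where $\cos\sqrt x=\cosh\sqrt{-x}$ for $x<0$. On this interval $\cos\sqrt x$ is
continuous, strictly decreasing and greater than $1/2$. So $F$ is continuous,
strictly increasing and greater than $1$. Also $F(0)=2/\sqrt3$.

\begin{theorem}\label{thm:integral}
The death of an equilateral triangle of side $a$ in $M_K$ is
\[
\rho_K(a)=\int_0^{a/2}F(Kt^2)\,dt .
\]
\end{theorem}

\begin{proof}
Let $r(t)=\rho_K(2t)$, with $r(0)=0$, so that $s(r)=\frac2{\sqrt3}s(t)$. From
$c^2+Ks^2=1$ we get $3c(r)^2=4c(t)^2-1$. Since $c(r)>0$, implicit
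differentiation gives
\[
r'(t)=\frac{2c(t)}{\sqrt3\,c(r)}=\frac{2c(t)}{\sqrt{4c(t)^2-1}}=F(Kt^2).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:monotone}
Let $E$ be an equilateral triangle of side $a$ in $M_K$. The difference
$d(E)-b(E)$ is continuous and strictly increasing in each of $K$ and $a$. The
ratio $d(E)/b(E)$ equals $g(Ka^2)$, where $g$ is continuous and strictly
increasing and $g(0)=2/\sqrt3$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:integral},
\[
d(E)-b(E)=\int_0^{a/2}\big(F(Kt^2)-1\big)\,dt,\qquad
\frac{d(E)}{b(E)}=\int_0^1F\Big(\frac{Ka^2u^2}4\Big)\,du .
\]
The claims follow from the properties of $F$ listed above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Triangles of equal diameter have equal birth. By Theorem~\ref{thm:extremal} we
may therefore restrict attention to equilateral triangles, of side $a'\le a$,
and apply Corollary~\ref{cor:monotone}. The difference is largest at $a'=a$,
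which gives (a). The ratio is $g(Ka'^2)$, which gives (b). For $K\ge0$ it is
largest at $a'=a$, which gives (c). For $K<0$ it is less than $g(0)=2/\sqrt3$ and
tends to this value as $a'\to0$.
\end{proof}

\begin{remark}\label{rem:range}
The bound on $K$ cannot be raised. On a sphere, any three points lie in a closed
hemisphere, so $d(T)\le L/2$. For $2L/3\le a'\le L$, three points that cut a
great circle into arcs of lengths $a'$, $L-a'/2$ and $L-a'/2$ have diameter
$a'$. Their death is $L/2$, by the proof of Lemma~\ref{lem:equilateral} with $O$
a pole of that circle. Also $\rho_K(a')\to L/2$ as $a'$ increases to $2L/3$.
Hence for $K\ge(2\pi/3a)^2$ the maxima in (a), (b) and (c) are $L/6$, $L/a$
(as long as $a\le L$) and $3/2$. None of these increases with $K$.
\end{remark}

\end{document}
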